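\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[A short proof of the Bennewitz--Lewis theorem]
{A short proof of the Bennewitz--Lewis theorem\\ for doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

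\begin{document}

\begin{abstract}
Let $\mu$ be a doubling measure in $\R^d$. Prats has shown that a measure
$\nu$ obeying the Bennewitz--Lewis condition with a small constant is
absolutely continuous with respect to $\mu$, with a local reverse H\"older
estimate for its density. We give a short proof. Replacing an open set by its
halo multiplies its $\mu$-measure by a bounded factor and its $\nu$-measure by
at least a fixed factor larger than one, and both conclusions follow by
iteration. The only tool beyond basic measure theory is the $5r$-covering
lemma. The local Gehring lemma is a corollary. The argument also shows that
every constant below $2^{-d}$ is small enough, whatever the doubling constant
of $\mu$, and this bound cannot be raised.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic measure on a rough domain need not be doubling, and the natural
quantitative form of absolute continuity for it is a \emph{weak} reverse
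H\"older inequality, with a dilated ball on the right-hand side. Bennewitz and
Lewis \cite[Lemma 3.1]{BL} found a real-variable criterion for such an
inequality with respect to an Ahlfors regular surface measure. Prats
\cite{Prats} recently extended it to arbitrary doubling measures and to
arbitrary bounded open reference sets. This note gives a simpler proof of the
extended theorem.

Throughout, $\mu$ is a Radon measure in $\R^d$ and $X\coloneqq\supp\mu$. A
\emph{restricted ball} is a set $\Delta=\Delta_r(x)\coloneqq B_r(x)\cap X$,
where $x\in X$ and $B_r(x)$ is the open Euclidean ball, and $t\Delta$ stands
for $\Delta_{tr}(x)$. We assume that $\mu$ is \emph{doubling}:
$\mu(2\Delta)\leq C_\mu\,\mu(\Delta)$ for all restricted balls.

\begin{definition}
Let $V\subset X$ be relatively open, let $\nu$ be a Radon measure supported in
$X$ and let $0<\ve_0<1$. As in \cite{Prats}, $\nu\in wBL_{\ve_0}(\mu,V)$ means
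that, for some $0<\delta_0<1$ and $C_0\geq1$,
\begin{equation}\label{eqBL}
\mu(E)<\delta_0\,\mu(2\Delta)\implies
\nu(\Delta)\leq\ve_0\,\nu(E)+C_0\,\nu(2\Delta\setminus E)
\end{equation}
whenever $2\Delta\subset V$ and $E\subset2\Delta$ is Borel.
\end{definition}

Here is the main theorem of \cite{Prats}. The threshold $\ve_*$ obtained there
depends on $C_\mu$ as well as on $d$.

\begin{theoremletter}\label{theoA}
There is $\ve_*=\ve_*(d)>0$ with the following property. Suppose that
$V\subset X$ is bounded and relatively open, and that
$\nu\in wBL_{\ve_0}(\mu,V)$ with $\ve_0\leq\ve_*$. Then $\nu|_V\ll\mu|_V$.
Moreover, there is $q_0=q_0(d,C_\mu,\delta_0,C_0)>1$ such that the density $w$
satisfies
$$\left(\fint_K w^q\,d\mu\right)^{\frac1q}\leq C\,\frac{\nu(V)}{\mu(V)}$$
for all $1<q\leq q_0$ and all compact $K\subset V$ with $\mu(K)>0$. The
constant $C$ depends only on $d$, $C_\mu$, $\delta_0$, $C_0$,
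$\frac{\diam K}{\dist(K,X\setminus V)}$ and $\frac{\mu(V)}{\mu(K)}$.
\end{theoremletter}

We prove it with $\ve_*=\frac12\,31^{-d}$. A small variation, given in
Proposition \ref{propThreshold}, reaches every
$\ve_*<\max\{2^{-d},C_\mu^{-1}\}$. This range contains the explicit threshold
of \cite[\S8]{Prats}, which is at most $(2+2C_\mu^4)^{-1}$.

The proof in \cite[\S\S2, 3, 8, 9]{Prats} is modelled on that of \cite{BL},
and works with the density. One must therefore first show that the density
exists, by a separate argument based on differentiation with respect to the
non-doubling measure $\nu$. The density is then damped near the boundary of
$V$ by an auxiliary function. The level sets of the product are estimated by a
Calder\'on--Zygmund stopping time, which in \cite{Prats} requires a dyadic
grid on $X$, triple cubes and a Besicovitch selection. Finally, a bootstrapping
lemma of Gehring's type turns that estimate into higher integrability.

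We need none of these steps, because we work with sets instead. The \emph{halo}
$F^*$ of an open set $F$ is the union of the balls in which $F$ occupies at
least a small fixed proportion of the $\mu$-measure. As long as $F^*$ is a
proper subset of $X$ contained in $V$,
\begin{equation}\label{eqIdea}
\mu(F^*)\leq A\,\mu(F)\qquad\text{and}\qquad\nu(F)\leq\theta\,\nu(F^*),
\end{equation}
with fixed $A>1>\theta$. The first inequality is the weak type bound for the
maximal operator. The second is \eqref{eqBL} summed over a Whitney covering of
$F^*$. A set of $\mu$-measure of order $A^{-k}$ lying close to $K$ can be
enlarged $k$ times inside $V$, so its $\nu$-measure is at most
$\theta^k\nu(V)$. This gives absolute continuity at once, and the $L^q$ bound
after summing a geometric series.

The individual devices are classical. Iterated halos appear in
\cite{HS,HLP} and \cite[\S4]{HPS}, where an \emph{upper} bound
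$\nu(F^*)\leq C\nu(F)$ is iterated to obtain maximal inequalities. The lower
bound in \eqref{eqIdea} and its iteration are analogous to the growing
ink-spots argument of Krylov and Safonov \cite{KS}. The way we derive it is
Widman's hole-filling \cite{Widman}, with $F^*\setminus F$ in the role of the
annulus. Whitney coverings by balls go back to Coifman and Weiss \cite{CW}, and
the final summation is the usual one in the theory of $A_\infty$ weights
\cite{CF}. Our contribution is to observe that \eqref{eqBL} is exactly the
hypothesis this scheme needs, and that the scheme localizes without any cut-off
function.

The other two results on weak classes announced in the introduction of
\cite{Prats} follow quickly from Theorem \ref{theoA}.

\begin{corollaryletter}\label{coroB}
For a relatively open $V\subset X$ and a Radon measure $\nu$ supported in $X$,
the following are equivalent.
\begin{enumerate}[(i)]
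\item $\nu|_V=w\,\mu|_V$ for some $w\geq0$, and there are $p>1$ and $C$ such
that $\left(\fint_\Delta w^p\,d\mu\right)^{1/p}\leq C\nu(2\Delta)/\mu(\Delta)$
whenever $2\Delta\subset V$.
\item For each $0<\ve<1$ there is $0<\delta<1$ such that
$\nu(E)\leq\ve\,\nu(2\Delta)$ whenever $2\Delta\subset V$ and $E\subset\Delta$
is a Borel set with $\mu(E)<\delta\,\mu(\Delta)$.
\item $\nu\in wBL_\ve(\mu,V)$ for each $0<\ve<1$.
\end{enumerate}
\end{corollaryletter}

Unlike \cite{Prats}, we allow $w$ to vanish in (i); this is necessary, since
$\nu=0$ satisfies (ii) and (iii). For weights, the equivalence of (i) and (ii)
is due to Spadaro \cite{Spadaro} for the Lebesgue measure and to Kinnunen,
Kurki and Mudarra \cite{KKM} for doubling metric measure spaces; see also
\cite{AHT}. We do not use those results.

\begin{corollaryletter}[Local Gehring lemma]\label{coroC}
Let $V$ and $K$ be as in Theorem \ref{theoA}, let $1<\gamma,p<\infty$, and let
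$0\leq w\in L^1(\mu|_V)$ satisfy
$$\left(\fint_\Delta w^p\,d\mu\right)^{\frac1p}\leq
C_{RH}\fint_{\gamma\Delta}w\,d\mu\qquad\text{whenever }\gamma\Delta\subset V.$$
Then there is $p_0=p_0(d,C_\mu,p,\gamma^dC_{RH})>p$ such that
$$\left(\fint_K w^s\,d\mu\right)^{\frac1s}\leq
C\left(\fint_V w^p\,d\mu\right)^{\frac1p}\qquad\text{for }p<s\leq p_0,$$
where $C$ depends on the same parameters and on the two ratios in Theorem
\ref{theoA}.
\end{corollaryletter}

\subsection*{Organization}
Section \ref{secBL} contains the whole proof of Theorem \ref{theoA}. The
corollaries are deduced in Section \ref{secCor}, and Section \ref{secOpen}
discusses the best value of $\ve_*$.

\section{The Bennewitz--Lewis theorem}\label{secBL}

We use the $5r$-covering lemma \cite[Thm.~1.2]{Heinonen}: every family of balls
in $\R^d$ with bounded radii has a countable disjoint subfamily $\{B_i\}$ such
that the balls $5B_i$ cover the union of the family.

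Let $V$ and $\nu$ be as in Theorem \ref{theoA}, and put
$$N\coloneqq31^d,\quad \ve_*\coloneqq\frac1{2N},\quad
\theta\coloneqq1-\frac1{2NC_0},\quad
\tau\coloneqq\frac{\delta_0}{C_\mu^2},\quad A\coloneqq\frac{C_\mu^4}{\tau}.$$

\subsection{Halos}
For a relatively open $F\subset X$, let
$$F^*\coloneqq\bigcup\left\{\Delta:\ \mu(F\cap\Delta)\geq\tau\,\mu(\Delta)\right\}.$$
This is a relatively open set containing $F$, and
\begin{equation}\label{eqWeakType}
\mu(F^*)\leq A\,\mu(F).
\end{equation}
Indeed, apply the covering lemma to the balls of radius at most $t$ in this
union. They cover a set of measure at most
$\sum_i\mu(5\Delta_i)\leq C_\mu^3\tau^{-1}\sum_i\mu(F\cap\Delta_i)\leq A\mu(F)$,
and we let $t\to\infty$.

\begin{lemma}\label{lemHole}
If $F$ is relatively open, $F^*\subset V$ and $F^*\neq X$, then
$\nu(F)\leq\theta\,\nu(F^*)$.
\end{lemma}

\begin{proof}
The function $\rho(x)\coloneqq\dist(x,X\setminus F^*)$ is $1$-Lipschitz, and it
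is positive and bounded on $F^*$. The covering lemma gives points $x_i\in F^*$
such that the balls $B_{\rho(x_i)/20}(x_i)$ are disjoint and the restricted
balls $\Delta_i\coloneqq\Delta_{\rho(x_i)/4}(x_i)$ cover $F^*$. Clearly
$2\Delta_i\subset F^*\subset V$.

No point $y$ lies in more than $N$ of the $2\Delta_i$. For if $y\in2\Delta_i$,
then $|x_i-y|<\frac12\rho(x_i)$, so $\frac23\rho(y)<\rho(x_i)<2\rho(y)$. For
these $i$ the balls $B_{\rho(y)/30}(x_i)$ are therefore disjoint and contained
in $B_{31\rho(y)/30}(y)$, and we compare volumes.

The ball $8\Delta_i$ has radius $2\rho(x_i)$, so it is not contained in $F^*$.
By the definition of $F^*$,
$$\mu(F\cap2\Delta_i)\leq\mu(F\cap8\Delta_i)<\tau\,\mu(8\Delta_i)
\leq\delta_0\,\mu(2\Delta_i).$$
Thus \eqref{eqBL} applies to $\Delta_i$ with $E=F\cap2\Delta_i$. Summing in
$i$,
$$\nu(F^*)\leq N\ve_0\,\nu(F)+NC_0\,\nu(F^*\setminus F)
\leq\tfrac12\nu(F^*)+NC_0\bigl(\nu(F^*)-\nu(F)\bigr).$$
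All terms are finite because $V$ is bounded, and rearranging gives the lemma.
\end{proof}

\subsection{The iteration}
Fix a non-empty compact set $K\subset V$. Let
$R\coloneqq\dist(K,X\setminus V)$; if $V=X$, take instead any finite
$R>\diam X$. Put
$$V_k\coloneqq\{x\in X:\ \dist(x,K)<2^{-k}R\}\subset V\quad(k\geq0),\qquad
m\coloneqq\inf_{z\in K}\mu(\Delta_R(z)).$$
With $n\coloneqq\lceil\log_2(1+R^{-1}\diam K)\rceil$ we have
$K\subset V_0\subset2^n\Delta_R(z)$ for every $z\in K$. Since $\mu(V_0)>0$, it
follows that
\begin{equation}\label{eqm}
m>0\qquad\text{and}\qquad\mu(K)\leq C_\mu^n\,m.
\end{equation}

\begin{lemma}\label{lemIteration}
Let $k\geq0$. If $F\subset V_k$ is relatively open and $\mu(F)<A^{-k}m$, then
$\nu(F)\leq\theta^k\nu(V)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. By
\eqref{eqWeakType}, $\mu(F^*)<A^{-(k-1)}m\leq\mu(X)$, and in particular
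$F^*\neq X$. It suffices to show that $F^*\subset V_{k-1}$, for then Lemma
\ref{lemHole} and the induction hypothesis give
$\nu(F)\leq\theta\,\nu(F^*)\leq\theta^k\nu(V)$.

Every ball in the union defining $F^*$ meets $F$. Suppose that a restricted
ball $\Delta$ of radius $r$ contains both a point $x\in F$ and a point outside
$V_{k-1}$, and write $s\coloneqq2^{-k}R$. Then $s<2r$. Choosing $z\in K$ with
$|x-z|<s$, we get $\Delta_s(z)\subset5\Delta$, and hence
$m\leq C_\mu^k\,\mu(\Delta_s(z))\leq C_\mu^{k+3}\mu(\Delta)$. Therefore
$$\mu(F)<A^{-k}C_\mu^{k+3}\mu(\Delta)=\tau^kC_\mu^{3-3k}\mu(\Delta)
\leq\tau\,\mu(\Delta),$$
so $\Delta$ does not take part in the union.
\end{proof}

\subsection{Proof of Theorem \ref{theoA}}
By the outer regularity of $\mu$, a Borel set $E\subset K$ with
$\mu(E)<A^{-k}m$ lies in a relatively open $F\subset V_k$ satisfying the same
inequality. So, by Lemma \ref{lemIteration},
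\begin{equation}\label{eqDecay}
E\subset K,\quad\mu(E)<A^{-k}m\implies\nu(E)\leq\theta^k\nu(V).
\end{equation}
Letting $k\to\infty$, we see that $\mu$-null subsets of $K$ are $\nu$-null.
Since $V$ is a countable union of compact sets, $\nu|_V\ll\mu|_V$.

Let $w\colon V\to[0,\infty)$ be the density and let $a\coloneqq\nu(V)/m$. Put
$E_0\coloneqq K$ and $E_k\coloneqq\{x\in K:\ w(x)>A^ka\}$ for $k\geq1$. If
$k\geq1$ then $\mu(E_k)<A^{-k}m$, since otherwise $\nu(E_k)>am=\nu(V)$. By
\eqref{eqDecay}, $\nu(E_k)\leq\theta^k\nu(V)$, which also holds for $k=0$.
Define $q_0>1$ by $A^{q_0-1}=\theta^{-1/2}$. For $1<q\leq q_0$,
$$\int_Kw^q\,d\mu=\sum_{k\geq0}\int_{E_k\setminus E_{k+1}}w^{q-1}\,d\nu
\leq a^{q-1}\nu(V)\sum_{k\geq0}\theta^{-\frac{k+1}2}\theta^k
=\frac{a^{q-1}\nu(V)}{\sqrt\theta-\theta}.$$
If $\mu(K)>0$, then $a\leq C_\mu^n\nu(V)/\mu(K)$ by \eqref{eqm}, and so
\begin{equation}\label{eqFinal}
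\left(\fint_Kw^q\,d\mu\right)^{\frac1q}\leq
\frac{C_\mu^n}{\sqrt\theta-\theta}\,\frac{\nu(V)}{\mu(K)}.
\end{equation}
This is the theorem, with
$C=C_\mu^n(\sqrt\theta-\theta)^{-1}\mu(V)/\mu(K)$. Note that $n\leq1$ when
$V=X$.\qed

\section{The weak classes and Gehring's lemma}\label{secCor}

\begin{proof}[Proof of Corollary \ref{coroB}]
Under (i), H\"older's inequality gives
$\nu(E)\leq C(\mu(E)/\mu(\Delta))^{1-1/p}\nu(2\Delta)$ for $E\subset\Delta$,
and (ii) follows.

Assume (ii), and let $E\subset2\Delta\subset V$ satisfy
$\mu(E)<\delta C_\mu^{-1}\mu(2\Delta)$. Applying (ii) to $E\cap\Delta$, we get
$\nu(\Delta)\leq\ve\,\nu(2\Delta)+\nu(\Delta\setminus E)$, which implies
\eqref{eqBL} with $\ve_0=\ve$ and $C_0=2$.

Assume (iii). Given $2\Delta\subset V$, apply Theorem \ref{theoA} to the open
set $2\Delta$ and the compact set $\overline\Delta$. Then $\nu\ll\mu$ on
$2\Delta$, and countably many such balls cover $V$. Here $n\leq2$, so
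\eqref{eqFinal} gives (i) with $p=q_0$.
\end{proof}

For Corollary \ref{coroC} we check that $w^p\mu$ satisfies \eqref{eqBL}. The
idea of deducing Gehring's lemma from a weak $A_\infty$ property is taken from
\cite[\S6]{AHT}.

\begin{proof}[Proof of Corollary \ref{coroC}]
We may assume that $\sigma\coloneqq w^p\mu|_V$ is finite. Let $\Delta$ have
radius $r$, with $2\Delta\subset V$. A maximal $r/\gamma$-separated subset of
$\Delta$ has at most $(3\gamma)^d$ points, and the restricted balls $\Delta_i$
of radius $r/\gamma$ centred at them cover $\Delta$. Since
$\gamma\Delta_i\subset2\Delta\subset3\gamma\Delta_i$, the hypothesis yields
$$\sigma(\Delta)^{\frac1p}\leq\sum_i\sigma(\Delta_i)^{\frac1p}
\leq H\,\mu(2\Delta)^{\frac1p-1}\int_{2\Delta}w\,d\mu,\qquad
H\coloneqq3^dC_\mu^2\,\gamma^dC_{RH}.$$
Let $E\subset2\Delta$ be Borel with $\mu(E)<\delta_0\,\mu(2\Delta)$. Applying
H\"older's inequality separately on $E$ and on $2\Delta\setminus E$,
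$$\sigma(\Delta)^{\frac1p}\leq
H\left(\delta_0^{1-\frac1p}\sigma(E)^{\frac1p}
+\sigma(2\Delta\setminus E)^{\frac1p}\right).$$
Hence $\sigma\in wBL_{\ve_*}(\mu,V)$, with $C_0\coloneqq1+(2H)^p$ and
$\delta_0\coloneqq(\ve_*/C_0)^{1/(p-1)}$. Theorem \ref{theoA} for $\sigma$ is
the assertion, with $p_0=pq_0$.
\end{proof}

\section{Further remarks and open questions}\label{secOpen}

\subsection*{The size of the threshold}
In \cite[\S11]{Prats} it is observed that $\ve_*\leq2^{1-d}$, and the optimal
dependence of $\ve_*$ on $C_\mu$ is left open. We have seen that $\ve_*$ need
not depend on $C_\mu$. The next two statements show that the supremum of the
thresholds valid for all doubling measures in $\R^d$ is exactly $2^{-d}$.

\begin{proposition}\label{propThreshold}
Theorem \ref{theoA} holds for every $0<\ve_*<\max\{2^{-d},C_\mu^{-1}\}$, with
$q_0$ and $C$ depending also on the choice of $\ve_*$.
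\end{proposition}

\begin{proof}
Condition \eqref{eqBL} was used only in Lemma \ref{lemHole}, and the rest of
\S\ref{secBL} is valid for any $\tau,\theta\in(0,1)$, with $A=C_\mu^4/\tau$. So
it is enough to prove that lemma for some $\tau$ and $\theta$. Let
$D\coloneqq\min\{2^d,C_\mu\}$. As $D\ve_*<1$, we can fix $j\geq1$ with
$D^{j+6}\ve_*^j\leq\frac12$. Put $L\coloneqq2^j$ and
$\tau\coloneqq\delta_0C_\mu^{-j-1}$.

With $\rho$ as before, choose $x_i\in F^*$ so that the balls
$B_{\rho(x_i)/(10L)}(x_i)$ are disjoint and the
$\Delta_i\coloneqq\Delta_{\rho(x_i)/(2L)}(x_i)$ cover $F^*$. Then
$L\Delta_i\subset F^*$. For those $i$ with $y\in L\Delta_i$ we have again
$\frac23\rho(y)<\rho(x_i)<2\rho(y)$, so the balls
$B_i\coloneqq B_{\rho(y)/(15L)}(x_i)$ are disjoint and
$B_i\subset B_{2\rho(y)}(y)\subset45LB_i$. Since $45L\leq2^{j+6}$, comparing
Lebesgue measures or $\mu$-measures shows that there are at most $D^{j+6}$ such
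indices.

The ball $4L\Delta_i$ is not contained in $F^*$, so
$\mu(F\cap L\Delta_i)<\tau\mu(4L\Delta_i)\leq\delta_0\,\mu(2\Delta_i)$. For
$0\leq l<j$ we may thus apply \eqref{eqBL} to $2^l\Delta_i$ with
$E=F\cap2^{l+1}\Delta_i$:
$$\nu(2^l\Delta_i)\leq\ve_*\,\nu(2^{l+1}\Delta_i)
+C_0\,\nu(L\Delta_i\setminus F).$$
Chaining these inequalities gives
$\nu(\Delta_i)\leq\ve_*^j\nu(L\Delta_i)+jC_0\,\nu(L\Delta_i\setminus F)$.
Summing in $i$,
$$\nu(F^*)\leq\tfrac12\nu(F^*)+jC_0D^{j+6}\,\nu(F^*\setminus F),$$
which is Lemma \ref{lemHole} with $\theta=1-(2jC_0D^{j+6})^{-1}$.
\end{proof}

\begin{example}
Let $\mu=\LL^d$ be the Lebesgue measure and let $2^{-d}<\ve_0<1$. Beurling and
Ahlfors \cite[Thm.~3]{BA} constructed, for every $\lambda>1$, an increasing
homeomorphism $h$ of $\R$ whose Stieltjes measure $\sigma=dh$ is singular and
satisfies $\sigma(I)\leq\lambda\,\sigma(J)$ for all adjacent intervals $I,J$ of
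equal length. We claim that, for $\lambda$ close to $1$, the singular measure
$\nu\coloneqq\sigma\times\LL^{d-1}$ satisfies
$$\nu(B)\leq\ve_0\,\nu(2B)\qquad\text{for every ball }B.$$
Then \eqref{eqBL} holds with $C_0=1$ and any $\delta_0$, so the conclusion of
Theorem \ref{theoA} fails for this $\ve_0$.

If the claim were false, it would fail for a sequence $\sigma_k$ with
$\lambda_k\to1$. After translating, dilating and normalizing, we may assume
that it fails on the unit ball $B$ and that $\sigma_k([-2,2])=4$. Divide
$[-2,2]$ into $M$ equal intervals. Their $\sigma_k$-measures agree up to a
factor $\lambda_k^M$, so each tends to $4/M$. As $M$ is arbitrary,
$\sigma_k\to\LL^1$ weakly on $[-2,2]$. Hence the product measures satisfy
$\nu_k(B)/\nu_k(2B)\to2^{-d}<\ve_0$, a contradiction.
\end{example}

\subsection*{What remains open}
We have not decided the endpoint $\ve_0=2^{-d}$. For $C_\mu<2^d$, placing the
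example on a plane of dimension $l\geq1$ shows that the bound $C_\mu^{-1}$ in
Proposition \ref{propThreshold} cannot be raised when $C_\mu=2^l$. We do not
know whether it can be raised for the intermediate values of $C_\mu$.

\section*{On the use of artificial intelligence}
This note, including its proofs, was written by an AI system (Claude,
Anthropic).

\end{document}
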